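\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf1}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\title{The mean-field leaky integrate-and-fire equation with jumps:\\ a universal stability threshold and uniqueness of steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large excitatory network of leaky integrate-and-fire neurons with Poisson input is described by a nonlinear transport equation with jumps. Dumont and Gabriel proved that its steady state is unique and globally exponentially stable when the connectivity $J$ is below a threshold that is exponentially small in the input rate. They left open the moderate regime $J<1$. We prove global exponential stability for $J<J_*$, where $J_*$ is an absolute constant, independent of the input rate, the jump size and the reset potential. We also prove it for every $J<1$ when the input is weak. We then settle the uniqueness question: the steady state is unique for all $J<1$ and all input rates if and only if the reset potential lies more than one jump below the threshold. Three steady states can coexist for any $J\in(1/2,1)$, so $J_*$ cannot exceed $1/2$. The main tool is a parameter-free bound, obtained by coupling, on the total effect of one input impulse on the future firing rate of a neuron.
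\end{abstract}

\section{Introduction}

A weakly connected network of spiking neurons is expected to forget its initial state and settle into asynchronous firing. How weak the connections must be for this to happen is a basic question of mean-field theory. We study it for the leaky integrate-and-fire (LIF) model with finite synaptic jumps.

In this model the potential of a neuron decays according to $\dot v=-v$ and increases by $h\in(0,1)$ whenever an impulse is received. If an impulse brings the potential to the threshold $1$ or beyond, the neuron spikes and restarts from $v_r\in(0,1)$. For an infinite population, the density of potentials solves \cite{OKS,DH1}
\begin{equation}\label{eq:LIF}
\partial_tp-\partial_v(vp)+\sigma(t)\big[p(t,v)-p(t,v-h)\1_{[h,1)}(v)\big]=r(t)\,\delta_{v_r},\qquad 0<v<1,
\end{equation}
with $p(t,1)=0$. The firing rate $r$ and the arrival rate $\sigma$ of the impulses are linked by
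\[r(t)=\sigma(t)\int_{1-h}^1p(t,v)\,dv,\qquad \sigma(t)=\sigma_0+Jr(t),\]
where $\sigma_0>0$ is the external input rate and $J\geq0$ is the connectivity.

Dumont and Henry showed that the solutions are global when $J<1$, and that they blow up when the connectivity and the input are strong \cite{DH1,DH2}. Dumont and Gabriel \cite{DG} developed the theory of measure solutions and gave conditions for the existence of steady states. Using a Doeblin estimate, they also proved uniqueness and global exponential stability of the steady state when
\begin{equation}\label{eq:old}
J<(5-2\sqrt6)\Big(\frac h4\Big)^{\sigma_0+1}.
\end{equation}
To our knowledge this is still the best result for Equation~\eqref{eq:LIF}. The bound degenerates quickly: for the values $h=0.05$ and $\sigma_0=50$ simulated in \cite{DG}, it is smaller than $10^{-97}$. Uniqueness and stability for moderate coupling are raised as an open problem in the conclusion of \cite{DG}.

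More is known for neighbouring models. For the diffusion approximation of \eqref{eq:LIF}, local stability at weak connectivity is proved in \cite{CPSS}, and global relaxation in the inhibitory case is obtained in the recent preprint \cite{Bh}. For the same equation, C\'aceres, Ca\~nizo and Ramos-Lora \cite{CCR} derive linear stability from the smallness of the $L^1$ norm of a response function. For neurons with a random firing intensity, Volterra equations give global convergence at weak coupling \cite{CTV} and a criterion for local stability \cite{Co}. These results do not apply to \eqref{eq:LIF}.

Our goal is to replace the right-hand side of \eqref{eq:old} by an absolute constant, and to decide the uniqueness question for $J<1$. We keep the Duhamel formula of \cite{DG}. We use it to estimate the firing rate in $L^1$ of time, which leads to a global criterion in the spirit of the local ones in \cite{CCR,Co}. The main new ingredient is a bound on the response of a single neuron that holds uniformly in all the parameters. Its proof uses the classical idea of running two copies independently until they meet, which goes back to Doeblin and Ornstein (see \cite{Li}).

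Section~\ref{sec:main} states the results. Section~\ref{sec:linear} introduces the response of an uncoupled neuron, and Section~\ref{sec:uniform} bounds it uniformly. Section~\ref{sec:steady} returns to the nonlinear equation and proves the main theorems. Some estimates on the mean firing time are proved in the appendix.

\section{Main results}\label{sec:main}

Throughout the paper $0\leq J<1$. As in \cite{DG} we assume that $(1-v_r)/h$ is not an integer; our own arguments do not use this. We set
\[\Omega=[1-h,1],\qquad \ell=\log\frac1{1-h},\qquad
\Phi(v)=\begin{cases}v+h&\text{if }v\notin\Omega,\\ v_r&\text{if }v\in\Omega,\end{cases}\]
and
\[\B f=f\circ\Phi-f,\qquad \A_\sigma f=-vf'+\sigma\B f.\]
We write $\mu f=\int f\,d\mu$ and $\TV\mu=|\mu|([0,1])$. A \emph{measure solution} of \eqref{eq:LIF} is a weak*-continuous family $(\mu_t)_{t\geq0}$ of probability measures on $[0,1]$ such that, for all $f\in C^1([0,1])$,
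\[\mu_tf=\mu_0f+\int_0^t\mu_s(\A_{\sigma(s)}f)\,ds,\qquad \sigma(t)=\frac{\sigma_0}{1-J\mu_t(\Omega)}.\]
Every probability measure $\mu_0$ gives rise to a unique measure solution \cite[Theorem~2.2]{DG}. A \emph{steady state} is a solution that does not depend on time.

\begin{theorem}\label{th:stab}
There is an absolute constant $J_*>0$ with the following property. Let $h,v_r\in(0,1)$, $\sigma_0>0$ and $J\in[0,1)$, and assume that
\[\text{(i)}\quad J<J_*\qquad\text{or}\qquad\text{(ii)}\quad 16\,\sigma_0\,\ell<(1-J)^2.\]
Then Equation~\eqref{eq:LIF} has a unique steady state $\bar\mu$. Moreover there are $K,\gamma>0$, depending on the parameters only, such that every measure solution satisfies
\begin{equation}\label{eq:conv}
\TV{\mu_t-\bar\mu}\leq K\e^{-\gamma t}\TV{\mu_0-\bar\mu}\qquad\text{for all }t\geq0.
\end{equation}
\end{theorem}

Both cases follow from a single criterion, which also recovers \eqref{eq:old} (Remark~\ref{rk:old}). The second theorem answers the uniqueness question.

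\begin{theorem}\label{th:uniq}
The number of steady states depends on the position of the reset potential as follows.
\begin{enumerate}
\item[(i)] If $v_r<1-h$, there is exactly one steady state for every $J<1$ and every $\sigma_0>0$.
\item[(ii)] If $v_r>1-h$, then for every $J<1$ close enough to $1$ there are at least three steady states, for all $\sigma_0$ in some open interval.
\item[(iii)] For every $J\in(1/2,1)$ there exist $h,v_r,\sigma_0$ for which there are at least three steady states.
\end{enumerate}
\end{theorem}

By (iii), Theorem~\ref{th:stab} is false for any $J_*>1/2$. As a condition valid for all parameters, $J<J_*$ is therefore optimal up to the value of the constant. The value given by our proof is very small, and we have not tried to optimize it.

\section{The linear case}\label{sec:linear}

In this section and the next, the arrival rate is a constant $\sigma>0$, and $I=\sigma h$. Let $(V_t)$ be the process that follows $\dot v=-v$ and jumps from $v$ to $\Phi(v)$ at the points of a Poisson process of rate $\sigma$, called its \emph{input}. A jump from $\Omega$ is a \emph{spike}. The transition semigroup $(M_t)$ of this process is the semigroup constructed in \cite[Section~3]{DG}.

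We use the following facts from \cite[Theorems~3.1 and~3.3]{DG}. There is a unique invariant probability measure $\mu^\sigma$, and it is the only probability measure that annihilates $\A_\sigma f$ for all $f\in C^1([0,1])$. There are $K_0,\lambda>0$, depending on the parameters, such that
\begin{equation}\label{eq:erg}
\TV{\mu M_t}\leq K_0\e^{-\lambda t}\TV\mu\qquad\text{for every signed measure $\mu$ of total mass }0.
\end{equation}
(When $h>1/2$, the waiting time $\log(1/h)$ in their Doeblin argument is to be replaced by $\ell$.)

The function $u(t,v)=\sigma M_t\1_\Omega(v)$ is the firing rate at time $t$ of a neuron started from $v$. Define
\[\Psi(y,y')=\int_0^\infty|u(t,y)-u(t,y')|\,dt,\qquad
G(\sigma)=\sup_{v\in[0,1]}\big[\1_\Omega(v)+\Psi(v,\Phi(v))\big].\]
The function $\Psi$ is bounded, by \eqref{eq:erg}. The number $G(\sigma)\geq1$ measures the total effect of one additional impulse on the firing rate, including the spike that it may trigger at once.

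\begin{theorem}\label{th:G}
There is an absolute constant $G_*$ such that $G(\sigma)\leq G_*$ for all $\sigma$, $h$ and $v_r$. Moreover $G(\sigma)\leq(1-16\sigma\ell)^{-1}$ when $\sigma\ell<1/16$.
\end{theorem}

We estimate $\Psi$ by coupling. A \emph{coupling} is a pair $(V,V')$ of copies of the process, started from $y$ and $y'$, whose inputs are Poisson processes of rate $\sigma$ in a common filtration. It is \emph{synchronous} if the two inputs coincide. Let $S$ be the first time at which one of the copies spikes. For every stopping time $\nu\leq S$,
\begin{equation}\label{eq:coupling}
\Psi(y,y')\leq\P(\text{exactly one copy spikes at time }\nu)+\E\,\Psi(V_\nu,V'_\nu).
\end{equation}
Indeed, let $\varphi$ be a compactly supported Borel function with $|\varphi|\leq1$. Then $\int\varphi(t)u(t,y)\,dt$ is the expected sum of $\varphi$ over the spike times of $V$, and likewise for $V'$. We subtract, apply the strong Markov property at $\nu$ to each copy, and take the supremum over $\varphi$.

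If exactly one copy spikes at time $S$, let $Y$ be the position of the other copy at time $S$. If both spike, set $Y=\partial$. With $\kappa(y)=\Psi(v_r,y)$, the choice $\nu=S$ gives
\begin{equation}\label{eq:stage}
\Psi(y,y')\leq\E\big[(1+\kappa(Y))\1_{Y\neq\partial}\big].
\end{equation}

Let $T$ be the first spike time of a single neuron, and set
\[m(v)=\E_vT,\qquad m(\partial)=0,\qquad a=m(1),\qquad
D(v)=\begin{cases}m(v)-m(v+h)&\text{if }v\notin\Omega,\\ m(v)&\text{if }v\in\Omega.\end{cases}\]
The function $m$ does not depend on $v_r$, and $m\geq1/\sigma$. It is bounded, because $\lceil2/h\rceil$ jumps in a unit time interval force a spike.

Consider the synchronous coupling with $y\leq y'$. Before time $S$ we have $V'_t-V_t=(y'-y)\e^{-t}$, and the upper copy spikes at time $S$. Hence
\begin{equation}\label{eq:sync}
m(y)-m(y')=\E\,m(Y),\qquad\text{and}\qquad Y\geq1-(y'-y)\ \text{ on }\{Y\neq\partial\}.
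\end{equation}
So $m$ is nonincreasing, and for this coupling
\begin{equation}\label{eq:sync2}
a\,\P(Y\neq\partial)\leq m(y)-m(y')\leq m(1-y'+y)\,\P(Y\neq\partial).
\end{equation}
The other properties of $m$ that we need are collected in the next lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lm:m}
The function $m$ is Lipschitz on $[0,1]$, and
\begin{equation}\label{eq:ode}
-v\,m'(v)=\sigma D(v)-1\qquad\text{for }v\in(0,1]\setminus\{1-h\}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $\dfrac I{1+I}\,a\,\e^{-m(v)}\leq D(v)\leq m(1-h)$ for all $v$;
\item[(b)] $m(v)\leq\Big\lceil\dfrac{2(1-v)}h\Big\rceil\dfrac a{1-\e^{-I/2}}$ for $v<1$;
\item[(c)] $m(0)-a\leq8\sigma\ell\,m(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the second assertion of Theorem~\ref{th:G}]
By \eqref{eq:sync2} and Lemma~\ref{lm:m}(c), every synchronous coupling satisfies
\[\P(Y\neq\partial)\leq q:=\frac{8\sigma\ell}{1-8\sigma\ell}<1.\]
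Then \eqref{eq:stage} gives $\sup\Psi\leq q(1+\sup\Psi)$. Therefore $G\leq1+\sup\Psi\leq(1-q)^{-1}\leq(1-16\sigma\ell)^{-1}$.
\end{proof}

\section{A uniform bound on the response}\label{sec:uniform}

We now prove the first assertion of Theorem~\ref{th:G}. We already know that $G\leq2$ if $\sigma\ell\leq1/32$, so in this section $\sigma\ell>1/32$. The letters $c,C$ denote positive \emph{absolute} constants that may change from line to line. The constants $c_1,c_2,c_3,C_1$ are positive, absolute and fixed.

The first step shows that two neurons near the threshold can be made to spike together.

\begin{lemma}\label{lm:near}
If $y,y'\geq1-2h$, there is a coupling such that $\P(Y=\partial)\geq c_1$. If $h\leq1/2$, this coupling also satisfies $Y\geq1-3h$ on $\{Y\neq\partial\}$.
\end{lemma}

\begin{proof}
Let $t_1=1/(64\sigma)$, so that $t_1\leq\ell/2$. A trajectory that starts in $[1-2h,1]$ cannot jump three times during $[0,t_1]$ without spiking. Indeed, if $h\leq3/4$ then $t_1\leq\ell/2\leq h$. The leak has speed at most $1$, so the third jump would land at or above $1-2h+3h-t_1\geq1$. If $h>3/4$, then after one jump that is not a spike, the trajectory stays above $h\e^{-t_1}\geq h\sqrt{1-h}\geq1-h$ until time $t_1$. Its next jump in $[0,t_1]$ is then a spike.

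On $[0,t_1]$, let the input of each copy be the union of a common clock and a private clock. The three clocks are independent Poisson processes of rate $\sigma/2$. After time $t_1$ the coupling is synchronous.

Let $W$ be the trajectory started from $y$ and driven by its private clock alone. We realize this clock by means of two independent Poisson processes of rate $\sigma/2$: the first runs only while $W\in\Omega$, and the second only while $W\notin\Omega$. Suppose that the first has no point in $[0,t_1]$ and that the second has at least three points in $[0,t_1/4]$. The probability of this event is a positive absolute constant, since $\sigma t_1=1/64$. On this event $W$ does not spike before $t_1$. It therefore jumps at most twice, and so spends at most $t_1/4$ units of time outside $\Omega$.

The same holds, independently, for the private trajectory $W'$ started from $y'$. When both events occur, the set of times in $[0,t_1]$ at which $W$ and $W'$ both lie in $\Omega$ has measure at least $t_1/2$. The first point of the common clock falls in this set with conditional probability at least $\frac\sigma2\e^{-\sigma t_1/2}\frac{t_1}2$. In that case $Y=\partial$.

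Finally let $h\leq1/2$. Up to time $t_1$, a copy that has not spiked stays above $1-2h-t_1\geq1-3h$. This proves the last claim when $S\leq t_1$. If $S>t_1$, the copies are within $3h$ of each other at time $t_1$, and \eqref{eq:sync} applies.
\end{proof}

If $h\geq1/2$, the lemma applies to every pair of points. Then \eqref{eq:stage} gives $\sup\Psi\leq(1-c_1)(1+\sup\Psi)$, and so $G\leq1/c_1$.

From now on $h<1/2$. Then $\ell\leq2h$, so $I>1/64$, and Lemma~\ref{lm:m} yields
\begin{equation}\label{eq:est}
c\,a\,\e^{-m}\leq D\leq Ca,\qquad m(v)\leq Ca\ \text{ for }v\geq1-3h,\qquad \frac{m(0)}a\leq\frac Ch,\qquad\frac1h\leq64\,\sigma.
\end{equation}

The second step is a lower bound on the randomness of the spike time. For a neuron started from $y$, with input $N$, let
\[L_t=m(V_t)+t\quad\text{for }t<T,\qquad L_t=T\quad\text{for }t\geq T.\]
By \eqref{eq:ode},
\[L_t=m(y)-\int_0^{t\wedge T}D(V_{s-})\,(dN_s-\sigma\,ds).\]
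So $L$ is a square-integrable martingale, with continuous bracket $\langle L\rangle_t=\sigma\int_0^{t\wedge T}D(V_s)^2\,ds$.

\begin{lemma}\label{lm:fluct}
For every $y\in[0,1]$, at least one of the following inequalities holds:
\[\P_y\big(T>\log(1/h)\big)\geq\tfrac12,\qquad\qquad\P_y\big(\langle L\rangle_T\geq c_2\,a\,m(y)\big)\geq\tfrac14.\]
\end{lemma}

\begin{proof}
Write $m=m(y)$ and $\Lambda=\sqrt{am}/16$. Since $a\leq m$, we have $\Lambda\leq m/16$. Let $\eta\in(0,1/8]$ be an absolute constant, to be chosen below, and let $c_2=\eta/256$. Suppose that the second inequality fails, that is, $\P(\langle L\rangle_T\geq\eta\Lambda^2)<1/4$. Apply Doob's maximal inequality to $L$, stopped when its bracket reaches $\eta\Lambda^2$. We find that the event
\[\mathcal G=\Big\{\langle L\rangle_T<\eta\Lambda^2,\ \ \sup_t|L_t-m|<\Lambda\Big\}\]
has probability at least $1-\frac14-\eta\geq\frac58$. On $\mathcal G$ we have $T=L_T>m-\Lambda\geq15m/16$. So the first inequality holds if $m\geq2\log(1/h)$.

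It remains to rule out the case $m<2\log(1/h)$. Let $b=\min(1,m/2)$. On $\mathcal G$, every $t\in[m-\Lambda-b,m-\Lambda]$ satisfies $0<t<T$ and $m(V_t)=L_t-t\leq2\Lambda+1$. By \eqref{eq:est},
\[\langle L\rangle_T\geq c\,\sigma b\,a^2\e^{-4\Lambda}\qquad\text{on }\mathcal G.\]
We claim that $\sigma b\,\e^{-4\Lambda}\geq c\,m/a$. There are three cases.
\begin{itemize}
\item If $m\leq2$, then $\Lambda\leq1/8$ and $\sigma b=\sigma m/2\geq m/(2a)$.
\item If $m>2$ and $\Lambda\leq1$, then $b=1$, and $m/a\leq C\sigma$ by \eqref{eq:est}.
\item If $m>2$ and $\Lambda>1$, then $b=1$ and $m/a=m^2/(256\Lambda^2)\leq m^2$. Therefore
\[\frac ma\,\e^{4\Lambda}\leq m^2\e^{m/4}\leq C\e^{m/2}\leq\frac Ch\leq C\sigma.\]
\end{itemize}
Thus $\langle L\rangle_T\geq c\Lambda^2$ on $\mathcal G$, with $c$ independent of $\eta$. Choosing $\eta\leq c$ contradicts the definition of $\mathcal G$.
\end{proof}

The third step deals with two neurons that are far apart. Set
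\[m_r=m(v_r),\qquad\varepsilon=a/m_r\leq1,\qquad x(y)=m(y)/m_r,\qquad x(\partial)=0.\]
For a coupling with $y\leq y'$, define
\[\nu=S\wedge\inf\{t<S:\ V'_t-V_t\leq h\},\qquad\mathcal C=\{\nu<S\},\qquad Z_t=\frac{L_{t\wedge\nu}-L'_{t\wedge\nu}}{m_r},\]
where $L$ and $L'$ are the martingales of the two copies. Before $\nu$ the gap exceeds $h$, so the lower copy can neither spike nor overtake the upper one. Hence $Z$ is a bounded nonnegative martingale, started from $z=x(y)-x(y')$. Outside $\mathcal C$, the time $\nu$ is the first spike time $T'$ of the upper copy, and $Z_\nu=x(Y)$.

\begin{lemma}\label{lm:far}
If $y\leq y'$, $x(y')\geq1/3$ and $z\leq2$, there is a coupling such that
\[\P(\mathcal C)+\frac1\varepsilon\big(\E\,\e^{-Z_\nu}-\e^{-z}\big)\geq c_3.\]
\end{lemma}

\begin{proof}
The second term is nonnegative, by Jensen's inequality. Apply Lemma~\ref{lm:fluct} at the point $y'$. If its first inequality holds, use the synchronous coupling. The gap is then at most $\e^{-t}$ at time $t<S$, so $\P(\mathcal C)\geq1/2$.

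Otherwise use independent inputs. Let $\nu'=\nu\wedge\inf\{t:Z_t\geq3\}$ and $\Sigma=\E(Z_{\nu'}-z)^2$. By \eqref{eq:est} the jumps of $Z$ are at most $C\varepsilon$ in size, so $0\leq Z_{\nu'}\leq3+C$. Jensen's inequality and Taylor's formula give
\[\E\,\e^{-Z_\nu}-\e^{-z}\geq\E\,\e^{-Z_{\nu'}}-\e^{-z}\geq c\,\Sigma.\]
Since $z\leq2$, we have $\Sigma\geq\P(\nu'<\nu)$. Since the inputs are independent, we also have
\[\Sigma=\frac{\E\big[\langle L\rangle_{\nu'}+\langle L'\rangle_{\nu'}\big]}{m_r^2}\geq\frac{\E\langle L'\rangle_{\nu'}}{m_r^2}.\]
By Lemma~\ref{lm:fluct}, the event $\{\langle L'\rangle_{T'}\geq c_2\varepsilon m_r^2/3\}$ has probability at least $1/4$. On this event, either $\mathcal C$ occurs, or $\nu'<\nu$, or $\nu'=T'$. Consequently
\[\frac14\leq\P(\mathcal C)+\Sigma+\frac{3\Sigma}{c_2\varepsilon}\leq\P(\mathcal C)+C\,\frac\Sigma\varepsilon,\]
which proves the lemma.
\end{proof}

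The last step combines these estimates in a maximum principle for $\kappa$. When one neuron is at $v_r$ and the other is at $y$, their lag can be measured either by $x(y)$ or by $|1-x(y)|$, in units of the mean interspike interval. The comparison function below allows for both.

\begin{proof}[End of the proof of Theorem~\ref{th:G}]
Let $\beta=\max(42,4/c_3)$. For $x\geq0$ define
\[\Theta(x)=\frac\beta\varepsilon(1-\e^{-x})+6x,\qquad k(x)=\min\big\{\Theta(x)+2,\ \Theta(|1-x|)\big\}.\]
The function $\Theta$ is nonnegative and concave, and $\Theta'\geq6$. Hence $k(x)=\Theta(x)+2$ for $x\leq1/3$, and $k(x)=\Theta(|1-x|)$ for $x\geq1/2$. Set
\[\alpha=\sup_{y\in[0,1]}\big[\kappa(y)-k(x(y))\big],\]
which is finite.

If $y\geq1-3h$, then $x(y)\leq C\varepsilon$ by \eqref{eq:est}, so $k(x(y))\leq C$. This gives
\begin{equation}\label{eq:top}
1+\kappa(y)\leq\alpha+C_1\qquad\text{for }y\geq1-3h.
\end{equation}
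If $|y-y'|\leq h$, run the synchronous coupling until the upper copy lies in $\Omega$. No spike has occurred at that time, and both copies lie in $[1-2h,1]$. By \eqref{eq:coupling}, \eqref{eq:stage}, Lemma~\ref{lm:near} and \eqref{eq:top},
\begin{equation}\label{eq:close}
\Psi(y,y')\leq(1-c_1)(\alpha+C_1)\qquad\text{for }|y-y'|\leq h.
\end{equation}
Now use \eqref{eq:top} for $v\in\Omega$ and \eqref{eq:close} for $v\notin\Omega$ in the definition of $G$. We obtain $G\leq\alpha+C_1$. It therefore suffices to prove that $\alpha\leq(C_1+\beta)/c_1$.

Suppose the contrary. Then $\alpha>0$, and the right-hand side of \eqref{eq:close} is at most $\alpha-\beta$. Fix $y$ and write $x=x(y)$. We bound $\kappa(y)$ in three overlapping cases, each time by coupling two copies started from $v_r$ and $y$.

\medskip\noindent\emph{Case $x\leq1/2$.} Here $y>v_r$. Use the synchronous coupling and let $X=x(Y)$. By \eqref{eq:sync} we have $\E X=1-x$, and $Y\geq v_r$ unless $Y=\partial$, so $0\leq X\leq1$. By \eqref{eq:stage} and concavity,
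\begin{equation}\label{eq:case1}
\kappa(y)\leq1+\alpha+\E\,\Theta(1-X)\leq\alpha+\big(\Theta(x)+2\big)-1.
\end{equation}

\medskip\noindent\emph{Case $1/3\leq x\leq3$.} Lemma~\ref{lm:far} applies to the two points, taken in increasing order, with $z=|1-x|$. We use \eqref{eq:coupling} at time $\nu$, then $0\leq k\leq\Theta+2$ and $\E Z_\nu=z$:
\begin{align}
\kappa(y)&\leq(\alpha-\beta)\,\P(\mathcal C)+\E\big[(1+\alpha+k(Z_\nu))\1_{\mathcal C^c}\big]\nonumber\\
&\leq\alpha+3-\beta\,\P(\mathcal C)+\E\,\Theta(Z_\nu)\nonumber\\
&=\alpha+3+\Theta(z)-\beta\Big(\P(\mathcal C)+\frac1\varepsilon\big(\E\,\e^{-Z_\nu}-\e^{-z}\big)\Big)\nonumber\\
&\leq\alpha+\Theta(|1-x|)-1.\label{eq:case2}
\end{align}

\medskip\noindent\emph{Case $x>3$.} Here $y<v_r$. Use the synchronous coupling, so that $X=x(Y)$ has mean $z=x-1>2$. Let $\Theta_z\geq\Theta$ be the tangent line of $\Theta$ at $z$. If $X\geq1$, then $k(X)=\Theta(X-1)\leq\Theta_z(X)-6$. If $X<1$, then
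\[\Theta_z(X)-\Theta(X)=\frac\beta\varepsilon\big(\e^{-X}-\e^{-z}(1+z-X)\big)\geq\beta\,(\e^{-1}-z\e^{-z})\geq42\,(\e^{-1}-2\e^{-2})>4.\]
In both situations $k(X)\leq\Theta_z(X)-2$. So \eqref{eq:stage} gives
\begin{equation}\label{eq:case3}
\kappa(y)\leq1+\alpha+\E\,k(X)\leq\alpha+\Theta(|1-x|)-1.
\end{equation}

\medskip
Together, \eqref{eq:case1}, \eqref{eq:case2} and \eqref{eq:case3} show that $\kappa(y)\leq\alpha+k(x(y))-1$ for every $y$. This contradicts the definition of $\alpha$.
\end{proof}

\section{Steady state analysis}\label{sec:steady}

We now let the arrival rate vary, and write $m_\sigma$ and $D_\sigma$ for the functions of Section~\ref{sec:linear}. Set
\[R(\sigma)=\sigma\mu^\sigma(\Omega),\qquad H(\sigma)=\sigma-JR(\sigma).\]
The steady states are the measures $\mu^{\bar\sigma}$ with $H(\bar\sigma)=\sigma_0$. Distinct roots give distinct steady states, because $\bar\sigma=\sigma_0/(1-J\mu^{\bar\sigma}(\Omega))$.

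\begin{lemma}\label{lm:R}
For all $\sigma,\sigma'>0$ we have
\[R(\sigma)=\frac1{m_\sigma(v_r)}\qquad\text{and}\qquad R(\sigma')-R(\sigma)=(\sigma'-\sigma)\,\frac{\mu^{\sigma'}D_\sigma}{m_\sigma(v_r)}.\]
\end{lemma}

\begin{proof}
Let $V$ be the stationary process with input rate $\sigma'$. By \eqref{eq:ode}, the derivative of $m_\sigma(V_t)$ between jumps is $\sigma D_\sigma(V_t)-1$ for almost every $t$. Its jumps are given by $\B m_\sigma=m_\sigma(v_r)\1_\Omega-D_\sigma$. Since $\E\,m_\sigma(V_t)$ is constant,
\[0=(\sigma-\sigma')\,\mu^{\sigma'}D_\sigma-1+m_\sigma(v_r)R(\sigma').\]
The choice $\sigma'=\sigma$ gives the first identity, and the second follows.
\end{proof}

In particular $H$ is continuous. Since $(1-J)\sigma\leq H(\sigma)\leq\sigma$, a steady state always exists, and every steady state satisfies $\sigma_0\leq\bar\sigma\leq\sigma_0/(1-J)$.

\begin{proof}[Proof of Theorem~\ref{th:uniq}]
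(i) If $v_r<1-h$, Lemma~\ref{lm:m}(a) gives $D_\sigma\leq m_\sigma(1-h)\leq m_\sigma(v_r)$. By Lemma~\ref{lm:R}, $R$ is $1$-Lipschitz. So $H$ is strictly increasing.

\medskip
For (ii) and (iii) it is enough to find $\sigma_1<\sigma_2$ such that
\begin{equation}\label{eq:slope}
J\,\frac{R(\sigma_2)-R(\sigma_1)}{\sigma_2-\sigma_1}>1.
\end{equation}
Indeed we then have $0<H(\sigma_2)<H(\sigma_1)$. For $\sigma_0$ strictly between these two values, $H-\sigma_0$ has a root in each of the intervals $(0,\sigma_1)$, $(\sigma_1,\sigma_2)$ and $(\sigma_2,\infty)$.

\medskip
(ii) On $\Omega$ we have $D_\sigma=m_\sigma$, so \eqref{eq:ode} shows that $v^\sigma(m_\sigma(v)-1/\sigma)$ is constant there. This constant is positive, because a neuron started from $1-h$ needs at least two jumps to spike. Using $v_r\in\Omega$ and Lemma~\ref{lm:m}(b), we get
\[0<\sigma-R(\sigma)=\sigma\,\frac{m_\sigma(1-h)-1/\sigma}{m_\sigma(v_r)}\Big(\frac{1-h}{v_r}\Big)^\sigma\leq\frac{2\sigma}{1-\e^{-\sigma h/2}}\Big(\frac{1-h}{v_r}\Big)^\sigma\xrightarrow[\sigma\to\infty]{}0.\]
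So there are $\sigma_1<\sigma_2$ with $R(\sigma_2)-R(\sigma_1)>\sigma_2-\sigma_1$. Then \eqref{eq:slope} holds for $J$ close to $1$.

\medskip
(iii) Fix $\delta\in(0,1)$, and take $\sigma_1=(1-\delta^2)/h$ and $\sigma_2=(1+\delta)/h$.

At rate $\sigma_1$, the potential is dominated by the process with the same input and no reset. The stationary law of that process has mean $1-\delta^2$ and variance $\sigma_1h^2/2\leq h/2$. By Chebyshev's inequality, $hR(\sigma_1)\leq\mu^{\sigma_1}(\Omega)\to0$ as $h\to0$, uniformly in $v_r$.

At rate $\sigma_2$, let $t_n$ be the input times, and consider the random walk $\Xi_n=nh-t_n$. The leak has speed at most $1$. So a neuron started from $1$ spikes no later than the jump of index $n_*=\inf\{n\geq1:\Xi_n\geq0\}$, and Wald's identity gives $m_{\sigma_2}(1)\leq\E n_*/\sigma_2$. By the duality lemma for random walks \cite[Section~XII.2]{Fe},
\[\E n_*=\frac1s,\qquad\text{where }s=\P(\Xi_n>0\text{ for all }n\geq1).\]
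The event in the definition of $s$ says that, for every $n$, the input has at least $n$ points in $[0,nh)$. So $s$ is the survival probability of a Galton--Watson process with Poisson offspring of mean $1+\delta$. It is the positive root of $1-s=\e^{-(1+\delta)s}$, and $s/\delta\to2$ as $\delta\to0$.

By continuity of $m_{\sigma_2}$, we have $R(\sigma_2)\to1/m_{\sigma_2}(1)\geq\sigma_2s$ as $v_r\to1$. Therefore
\[\liminf_{h\to0}\ \liminf_{v_r\to1}\ \frac{R(\sigma_2)-R(\sigma_1)}{\sigma_2-\sigma_1}\geq\frac{(1+\delta)s}{\delta+\delta^2}=\frac s\delta.\]
Given $J>1/2$, we obtain \eqref{eq:slope} by choosing $\delta$ small, then $h$ small, and then $v_r\in(1-h,1)$ close to $1$.
\end{proof}

It remains to prove stability. We use the Duhamel formula of \cite[Lemma~4.6]{DG}: if $(\mu_t)$ is a measure solution and $(M_t)$ is the semigroup associated with a constant rate $\bar\sigma>0$, then
\begin{equation}\label{eq:Duhamel}
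\mu_tf=\mu_0M_tf+\int_0^t(\sigma(s)-\bar\sigma)\,\mu_s(\B M_{t-s}f)\,ds
\end{equation}
for all continuous $f$. By the monotone class theorem, it also holds for all bounded Borel $f$.

\begin{proposition}\label{pr:crit}
Let $\bar\mu=\mu^{\bar\sigma}$ be a steady state such that $J\,G(\bar\sigma)<1$. Then there are $K,\gamma>0$ such that \eqref{eq:conv} holds for every measure solution. In particular $\bar\mu$ is the only steady state.
\end{proposition}

\begin{proof}
All linear quantities refer to the rate $\bar\sigma$. For $\gamma\in(0,\lambda)$ set
\[g_\gamma(v)=\int_0^\infty\e^{\gamma t}\,|\B u(t,v)|\,dt,\qquad G_\gamma=\sup_v\big[\1_\Omega(v)+g_\gamma(v)\big].\]
By \eqref{eq:erg}, $|\B u(t,v)|\leq2\bar\sigma K_0\e^{-\lambda t}$ for all $v$. Hence $G_\gamma\to G(\bar\sigma)$ as $\gamma\to0$, and we can fix $\gamma$ such that $JG_\gamma<1$.

Let $\zeta(t)=\sigma(t)-\bar\sigma$, which is bounded. From $\sigma(t)(1-J\mu_t(\Omega))=\sigma_0=\bar\sigma(1-J\bar\mu(\Omega))$ we deduce
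\[\zeta(t)\big(1-J\mu_t(\Omega)\big)=J\bar\sigma\,(\mu_t-\bar\mu)(\Omega).\]
Applying \eqref{eq:Duhamel} with $f=\bar\sigma\1_\Omega$, and then \eqref{eq:erg}, we obtain
\[|\zeta(t)|\big(1-J\mu_t(\Omega)\big)\leq J\bar\sigma K_0\e^{-\lambda t}\TV{\mu_0-\bar\mu}+J\int_0^t|\zeta(s)|\,\mu_s\big(|\B u(t-s,\cdot)|\big)\,ds.\]
Multiply by $\e^{\gamma t}$ and integrate over $[0,t']$. By Fubini's theorem,
\[\int_0^{t'}\e^{\gamma s}|\zeta(s)|\,\big(1-J\mu_s(\1_\Omega+g_\gamma)\big)\,ds\leq\frac{J\bar\sigma K_0}{\lambda-\gamma}\TV{\mu_0-\bar\mu}.\]
Whatever the probability measure $\mu_s$ is, we have $\mu_s(\1_\Omega+g_\gamma)\leq G_\gamma$. Letting $t'\to\infty$ gives
\[\int_0^\infty\e^{\gamma s}|\zeta(s)|\,ds\leq\frac{J\bar\sigma K_0}{(\lambda-\gamma)(1-JG_\gamma)}\TV{\mu_0-\bar\mu}.\]
Finally, the measure $f\mapsto\mu_s(\B f)$ has total mass $0$ and norm at most $2$. So \eqref{eq:Duhamel} and \eqref{eq:erg} give
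\[\TV{\mu_t-\bar\mu}\leq K_0\e^{-\gamma t}\Big(\TV{\mu_0-\bar\mu}+2\int_0^t\e^{\gamma s}|\zeta(s)|\,ds\Big),\]
and \eqref{eq:conv} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
Let $J_*=1/G_*$, and let $\mu^{\bar\sigma}$ be any steady state. In case (i), Theorem~\ref{th:G} gives $JG(\bar\sigma)<1$. In case (ii) we have $16\bar\sigma\ell\leq16\sigma_0\ell/(1-J)<1-J$, so that $JG(\bar\sigma)\leq J/(1-16\bar\sigma\ell)<1$. In both cases Proposition~\ref{pr:crit} applies.
\end{proof}

\begin{remark}\label{rk:old}
Let $h\leq1/2$ and $t_0=\log(4/h)$. In the proof of \cite[Theorem~3.3]{DG}, Doeblin's condition is established at time $t_0$ with constant $\frac\sigma2\e^{-\sigma t_0}$. This implies $G(\sigma)\leq1+2t_0\e^{\sigma t_0}$. Condition \eqref{eq:old} gives $J<0.11\,\e^{-(\sigma_0+1)t_0}$. Hence $(\bar\sigma-\sigma_0)t_0\leq2J\sigma_0t_0\leq1$, and
\[JG(\bar\sigma)\leq0.11+0.22\,t_0\e^{1-t_0}\leq0.33.\]
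So the criterion of Proposition~\ref{pr:crit} contains \eqref{eq:old}.
\end{remark}

\section{Conclusion}

There is a range of connectivities, common to all input rates, jump sizes and reset potentials, in which the network converges exponentially fast to its asynchronous state from any initial distribution. In particular this range does not shrink in the regime of small and frequent jumps, where \eqref{eq:old} degenerates. The range cannot be the whole interval $J<1$. If the reset potential is within one jump of the threshold, a single impulse can make a neuron spike again, and this produces several steady states. Theorem~\ref{th:uniq} shows that this is the only situation in which uniqueness fails for $J<1$.

Two questions remain open. The first is the best value of $J_*$, which we only know to lie in $(0,1/2]$. The second is whether, when $v_r<1-h$, the unique steady state is stable for every $J<1$ and every $\sigma_0$. We have proved this only under the hypotheses of Theorem~\ref{th:stab} or Proposition~\ref{pr:crit}.

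\appendix
\section{Estimates on the mean firing time}\label{app}

\begin{proof}[Proof of Lemma~\ref{lm:m}]
Let $\xi$ be the first input time. Conditioning on $\xi$ gives, for $v\in(0,1]$,
\[m(v)=\frac1\sigma+\sigma v^{-\sigma}\int_0^{\min(v,1-h)}y^{\sigma-1}m(y+h)\,dy.\]
So $m$ is locally Lipschitz on $(0,1]$ and of class $C^1$ away from $1-h$. Differentiating gives \eqref{eq:ode}. For $0\leq v\leq1-h$ the same equation reads
\begin{equation}\label{eq:firstjump}
m(v)=\frac1\sigma+\E\,m(v\e^{-\xi}+h).
\end{equation}
Since $m$ is Lipschitz on $[h,1]$, it is Lipschitz on $[0,1]$. Write $w=-m'\geq0$, using the right derivative at $1-h$. By \eqref{eq:ode} and \eqref{eq:firstjump} we have $D\geq1/\sigma$ on $[0,1]$.

\medskip
(a) The upper bound follows from \eqref{eq:sync2} when $v\notin\Omega$, and from the monotonicity of $m$ when $v\in\Omega$. The lower bound is clear on $\Omega$, where $D\geq a$.

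On $\Omega$, Equation~\eqref{eq:ode} gives $w\geq\sigma a-1\geq0$. On $(0,1-h)$, differentiating \eqref{eq:firstjump} gives
\[w(v)=\E\big[\e^{-\xi}w(v\e^{-\xi}+h)\big].\]
We iterate this identity up to the entrance time $\tau\leq T$ of the process into $\Omega$. With Jensen's inequality, we obtain
\[w(v)\geq(\sigma a-1)\,\E_v\e^{-\tau}\geq(\sigma a-1)\,\e^{-m(v)}\qquad\text{for }v\in(0,1).\]
For $v\notin\Omega$, integrating over $[v,v+h]$ yields $D(v)\geq I(a-1/\sigma)\e^{-m(v)}$. Adding the inequality $ID(v)\geq(I/\sigma)\e^{-m(v)}$ proves (a).

\medskip
(b) Couple synchronously two copies started from $1-h/2$ and $1$. If $\xi\leq h/2$, both are still in $\Omega$ just before time $\xi$, because $(1-h/2)\e^{-h/2}\geq1-h$. So $\P(Y\neq\partial)\leq\e^{-I/2}$, and \eqref{eq:sync2} gives
\[m(1-h/2)\leq\frac a{1-\e^{-I/2}}.\]
By \eqref{eq:sync2} again, the nondecreasing function $d\mapsto m(1-d)$ is subadditive. This proves (b).

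\medskip
(c) First let $h\leq1/2$. By \eqref{eq:ode},
\[m(1/4)-a\leq4\int_0^1v\,w(v)\,dv\leq4\sigma\int_0^1D(v)\,dv=4\sigma\int_0^hm(v)\,dv\leq4I\,m(0).\]
Couple synchronously two copies started from $0$ and $1/4$, until the lower one first reaches $[1/4,1]$. Before that time the upper one is below $1/2\leq1-h$, so neither copy spikes. The strong Markov property gives $m(0)-m(1/4)\leq m(1/4)-a$. Hence $m(0)-a\leq8I\,m(0)\leq8\sigma\ell\,m(0)$.

Now let $h>1/2$. By \eqref{eq:ode},
\[m(1-h)-a=\int_\Omega w(v)\,dv\leq\sigma\ell\,m(0).\]
By \eqref{eq:firstjump}, $m(0)-m(1-h)\leq m(h)-a\leq m(1-h)-a$. Hence $m(0)-a\leq2\sigma\ell\,m(0)$.
\end{proof}

\end{document}
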